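\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{repeatedkneser}{Theorem~\ref{thm:kneser}}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ta}{\operatorname{tree}\text{-}\alpha}
\newcommand{\tc}{\operatorname{tree}\text{-}\chi}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\SG}{\operatorname{SG}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Zt}{\mathbb Z_2}

\title{The Lov\'asz--Kneser Theorem for Tree-Decompositions}
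\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The tree-chromatic number $\tc(G)$ is the least $c$ such that $G$ has a
tree-decomposition with $c$-colorable bags. Every graph is the Kneser
graph $\KG(\cF)$ of a set system $\cF$, and we show that
\[
  \tc(\KG(\cF))\geq\cd(\cF)-2,
\]
where $\cd(\cF)$ is the $2$-colorability defect. Thus Dol'nikov's bound
on the chromatic number holds, up to two colors, inside a single bag of
every tree-decomposition. This determines the tree-chromatic number of
all Kneser graphs: $\tc(\KG(n,k))=n-2k$ for $k\geq3$ and $n\geq2k+2$.
In particular, the loss of two colors is necessary. We also show that
half of the stronger box complex bound always survives in a bag, and
that for Schrijver graphs no more than half need survive.

\noindent\textbf{Key Words:} Tree-chromatic number, Kneser graph,
colorability defect, box complex
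\end{abstract}

\section{Introduction}

We work with finite graphs without loops or parallel edges, and write
$[n]:=\{1,\ldots,n\}$. The symbols $\alpha$, $\chi$ and $\tw$ stand for
independence number, chromatic number and treewidth. We write $G[X]$ for
an induced subgraph and $N[v]$ for a closed neighborhood.

A \emph{tree-decomposition} $(T,\{X_t\}_{t\in V(T)})$ of a graph $G$
assigns a \emph{bag} $X_t\subseteq V(G)$ to each node $t$ of a tree $T$
so that:
\begin{enumerate}
  \item adjacent vertices of $G$ lie together in some bag;
  \item the nodes whose bags contain a given vertex form a nonempty
  subtree of $T$.
\end{enumerate}
Minimizing $\max_t\chi(G[X_t])$ over all tree-decompositions gives
Seymour's \emph{tree-chromatic number} $\tc(G)$~\cite{seymour}.
Minimizing $\max_t\alpha(G[X_t])$ gives the \emph{tree-independence
number} $\ta(G)$~\cite{dms,yolov}.

Every graph satisfies $\tw(G)+1\leq\ta(G)\chi(G)$. Dallard, Milani\v{c},
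and \v{S}torgel~\cite{dms} asked whether $\chi(G)$ can be replaced here
by $\tc(G)$. Koutsoutis, Krause, Liu, Redzic, and Ueckerdt~\cite{kklru}
showed that it cannot, and Lin~\cite{lin} proved that the replacement
costs a factor of order $\log\ta(G)$ in the worst case. Lin's upper
bound rests on the following comparison of the two chromatic numbers.

\begin{theorem}[Lin~{\cite[Lemma~2.2]{lin}}]\label{thm:lin}
If $G$ is a nonempty graph, then
\[
  \tc(G)\geq\frac{\chi(G)}{1+\lfloor\log_2\alpha(G)\rfloor}.
\]
\end{theorem}

Few other ways of forcing a large tree-chromatic number are known. Shift
graphs and Burling graphs have unbounded chromatic number but
tree-chromatic number two~\cite{seymour,kklru}. Huynh, Reed, Wood, and
Yepremyan~\cite[Section~2]{hrwy} raised the issue of whether the known
explicit graphs of large girth and large chromatic number have large
tree-chromatic number. For the Mycielski graphs, Huynh and
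Kim~\cite{huynh-kim} obtained unbounded lower bounds when $T$ is required
to be a path. We study the following general question.

\begin{question}\label{que:main}
Which lower bounds on the chromatic number remain valid for the
tree-chromatic number?
\end{question}

We answer Question~\ref{que:main} for two of the classical topological
bounds. Let $\cF$ be a nonempty family of nonempty subsets of $[n]$. Its
\emph{Kneser graph} $\KG(\cF)$ has vertex set $\cF$, and two members are
adjacent when they are disjoint. Every graph arises in this
way~\cite{matousek-ziegler}. The \emph{$2$-colorability defect}
$\cd(\cF)$ is the least size of a set $Y\subseteq[n]$ such that
$[n]\setminus Y$ splits into two parts, neither of which contains a
member of $\cF$.

\begin{theorem}[Dol'nikov~\cite{dolnikov}]\label{thm:dolnikov}
For every such family, $\chi(\KG(\cF))\geq\cd(\cF)$.
\end{theorem}

When $\cF$ consists of all $k$-subsets of $[n]$, where $n\geq2k$, the
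graph is denoted by $\KG(n,k)$ and the defect is $n-2k+2$. In this case
Theorem~\ref{thm:dolnikov} gives Lov\'asz's theorem~\cite{lovasz} that
$\chi(\KG(n,k))=n-2k+2$.

Every tree-decomposition has a bag containing a closed
neighborhood~\cite[Section~3]{hrwy}, which yields
$\tc(\KG(n,k))\geq n-3k+3$. In the triangle-free range $n<3k$, neither
this observation nor Theorem~\ref{thm:lin} improves on the trivial lower
bound of two. Our main result is that all but two of the colors in
Dol'nikov's theorem are needed within one bag.

\begin{theorem}\label{thm:main}
For every nonempty family $\cF$ of nonempty subsets of $[n]$,
\[
  \tc(\KG(\cF))\geq\cd(\cF)-2.
\]
\end{theorem}

The Kneser graphs themselves attain this bound.

\begin{theorem}\label{thm:kneser}
If $k\geq3$ and $n\geq2k+2$, then $\tc(\KG(n,k))=n-2k$.
\end{theorem}

The other values of $n$ and $k$ are elementary and are treated at the end
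of Section~\ref{sec:upper}. For fixed $d\geq2$ and $k\to\infty$, the
graphs $\KG(2k+d,k)$ have tree-chromatic number $d$, while their odd
girth tends to infinity and their fractional chromatic number tends to
two.

The strongest bound in the hierarchy of Matou\v{s}ek and
Ziegler~\cite{matousek-ziegler} is the $\Zt$-index of the box complex
plus two. We denote it by $\tp(G)$ and recall its definition in
Section~\ref{sec:box}. It equals the chromatic number for the Mycielski
graphs and for the \emph{Schrijver graphs} $\SG(n,k)$;
see~\cite{schrijver,simonyi-tardos}. Here $\SG(n,k)$ is the subgraph of
$\KG(n,k)$ induced by the sets with no two cyclically consecutive
elements, and its chromatic number is also $n-2k+2$. This bound behaves
differently from Dol'nikov's.

\begin{theorem}\label{thm:half}
Every graph $G$ with an edge satisfies
$\tc(G)\geq\lfloor\tp(G)/2\rfloor$. On the other hand, if
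$q:=n-2k+2\geq3$ and $n\geq q(4q-7)$, then
\[
  \lfloor q/2\rfloor\leq\tc(\SG(n,k))\leq\lceil q/2\rceil.
\]
\end{theorem}

In particular, the $q$-chromatic Mycielski graph has tree-chromatic
number at least $\lfloor q/2\rfloor$. Simonyi and
Tardos~\cite{simonyi-tardos} found a similar factor of one half for the
local chromatic number. Theorem~\ref{thm:half} also shows that
Theorem~\ref{thm:kneser} cannot be deduced from the index of the box
complex alone, since $\tp(\SG(n,k))=\tp(\KG(n,k))$.

Substituting Theorems~\ref{thm:main} and~\ref{thm:half} into
$\tw(G)+1\leq\ta(G)\chi(G)$ removes Lin's logarithmic factor whenever one
of the two topological bounds is tight.

\begin{corollary}
Let $G=\KG(\cF)$ have an edge. If $\chi(G)=\cd(\cF)$, then
$\tw(G)+1\leq\ta(G)(\tc(G)+2)$. If $\chi(G)=\tp(G)$, then
$\tw(G)+1\leq\ta(G)(2\tc(G)+1)$.
\end{corollary}

\section{Proof of the lower bound}\label{sec:lower}

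We single out certain \emph{heavy} subfamilies of $\cF$ and prove two
facts. Any two heavy families are joined by an edge, and deleting a set
of small chromatic number leaves a heavy component. Hence the connected
heavy families form a bramble, in the sense of Seymour and
Thomas~\cite{seymour-thomas}, that no set of small chromatic number can
cover.

A \emph{$\Zt$-complex} is a finite simplicial complex with a simplicial
involution that fixes no point of its geometric realization. A
\emph{$\Zt$-map} is a continuous map commuting with the involutions. For
a $\Zt$-complex $K$, let $w\in H^1(K/\Zt;\mathbb F_2)$ be the class of
the double cover $K\to K/\Zt$. The \emph{height} $h(K)$ is the largest
$r$ with $w^r\neq0$, and $h(\emptyset):=-1$. It is also known as the
cohomological index. We use the following standard facts; for~(iii), see
also~\cite[Theorem~2.4]{dkv}.

\begin{lemma}[Conner and Floyd~\cite{conner-floyd}]\label{lem:height}
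Let $K$ and $L$ be $\Zt$-complexes.
\begin{enumerate}
  \item[(i)] If there is a $\Zt$-map from $K$ to $L$, then
  $h(K)\leq h(L)$.
  \item[(ii)] The sphere $S^r$ with the antipodal involution has
  height $r$.
  \item[(iii)] The join satisfies $h(K*L)=h(K)+h(L)+1$.
\end{enumerate}
\end{lemma}

A \emph{$\Zt$-poset} is a finite poset $P$ with an order-preserving
involution $p\mapsto-p$ without fixed points. Its order complex, whose
faces are the chains of $P$, is a $\Zt$-complex, and we denote the height
of that complex by $h(P)$. For $s\geq1$, an \emph{$s$-labeling} of $P$ is
a map $\lambda:P\to\{\pm1,\ldots,\pm s\}$ such that
$\lambda(-p)=-\lambda(p)$ for all $p$, and $\lambda(p)\neq-\lambda(p')$
whenever $p$ and $p'$ are comparable. The next lemma is a form of
Sarkaria's inequality; see~\cite{matousek-book}.

\begin{lemma}\label{lem:label}
Let $P$ be a $\Zt$-poset, and let $Q\subseteq P$ satisfy $Q=-Q$. If
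$P\setminus Q$ has an $s$-labeling, then $h(P)\leq h(Q)+s$.
\end{lemma}

\begin{proof}
Regard $\pm1,\ldots,\pm s$ as the vertices of the $s$-dimensional
cross-polytope, whose boundary is $S^{s-1}$. The identity on $Q$ and the
labeling on $P\setminus Q$ define a simplicial $\Zt$-map from the order
complex of $P$ to the join of the order complex of $Q$ with $S^{s-1}$.
Now apply Lemma~\ref{lem:height}.
\end{proof}

For $x\in\{+,-,0\}^n$, let $x^+$ and $x^-$ be the sets of positions with
entry $+$ and $-$, and put $|x|:=|x^+|+|x^-|$. Write $y\preceq x$ if
$y^+\subseteq x^+$ and $y^-\subseteq x^-$. The nonzero vectors form a
$\Zt$-poset $\Sigma_n$. It is the face poset of the boundary of the
$n$-dimensional cross-polytope, with $x$ corresponding to a face of
dimension $|x|-1$. Thus $h(\Sigma_n)=n-1$. A subset of $\Sigma_n$ that is
closed downwards and under negation is the face poset of a subcomplex. We
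identify it with that subcomplex. This causes no ambiguity in the height,
because its order complex is the barycentric subdivision of the
subcomplex.

For the rest of this section, fix $\cF$, and put $G:=\KG(\cF)$ and
$m:=n-\cd(\cF)$. For $x\in\{+,-,0\}^n$ and $\sigma\in\{+,-\}$, let
\[
  \cF^\sigma(x):=\{A\in\cF:A\subseteq x^\sigma\}
  \qquad\text{and}\qquad
  \cF(x):=\cF^+(x)\cup\cF^-(x).
\]
These families grow with $x$, and every member of $\cF^+(x)$ is adjacent
in $G$ to every member of $\cF^-(x)$. By the definition of the defect,
\begin{equation}\label{eq:defect}
  \cF(x)\neq\emptyset\qquad\text{whenever }|x|\geq m+1.
\end{equation}
For $\cA\subseteq\cF$, define the $\Zt$-complex
\[
  K(\cA):=\{x\in\Sigma_n:|x|\leq m+2\text{ and }\cF(x)\subseteq\cA\}.
\]
We call $\cA$ \emph{heavy} if $h(K(\cA))\geq m+1$. This condition is
modeled on the van Kampen obstruction to embeddability, which is known to
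be preserved by joins~\cite{bkk}.

The following lemma is the heart of the argument. We join two complexes
and interleave their coordinates, so that the two copies of each element
of $[n]$ become consecutive. The labeling by alternation used in the
proof comes from combinatorial proofs of Kneser-type
theorems~\cite{ziegler,meunier}.

\begin{lemma}\label{lem:touch}
If $\cA$ and $\cB$ are heavy, then some $A\in\cA$ is disjoint from some
$B\in\cB$.
\end{lemma}

\begin{proof}
Suppose that every member of $\cA$ meets every member of $\cB$. For
$x,y\in\{+,-,0\}^n$, write
\[
  \langle x,y\rangle:=(x_1,y_1,x_2,y_2,\ldots,x_n,y_n).
\]
Let $P\subseteq\Sigma_{2n}$ consist of the nonzero vectors
$\langle x,y\rangle$ with $x\in K(\cA)\cup\{0\}$ and
$y\in K(\cB)\cup\{0\}$. This is the face poset of $K(\cA)*K(\cB)$, so
Lemma~\ref{lem:height}(iii) gives
\begin{equation}\label{eq:join}
  h(P)\geq2m+3.
\end{equation}
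A vector is \emph{alternating} if its nonzero entries, read from left to
right, alternate in sign. Call $u\in P$ \emph{long} if it is alternating
and $|u|\geq2m+3$.

\begin{claim}\label{clm:sign}
For every long $u=\langle a,b\rangle$, there is a unique sign
$\sigma=\sigma(u)$ such that $\cF^{\sigma}(a)$ and $\cF^{-\sigma}(b)$ are
nonempty, while $\cF^{-\sigma}(a)$ and $\cF^{\sigma}(b)$ are empty.
\end{claim}

\begin{proof}
Let $S_a:=\{\sigma:\cF^\sigma(a)\neq\emptyset\}$, and define $S_b$
likewise. Both $|a|$ and $|b|$ are at most $m+2$ and their sum is at
least $2m+3$, so both are at least $m+1$. By~\eqref{eq:defect}, $S_a$ and
$S_b$ are nonempty.

The entries $a_i$ and $b_i$ are consecutive in the alternating vector
$u$, so they cannot be equal and nonzero. Hence
$a^\sigma\cap b^\sigma=\emptyset$ for each sign $\sigma$. If
$\sigma\in S_a\cap S_b$, then a member of $\cF^\sigma(a)\subseteq\cA$ is
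disjoint from a member of $\cF^\sigma(b)\subseteq\cB$, contrary to our
assumption. So $S_a$ and $S_b$ are disjoint nonempty subsets of
$\{+,-\}$, which proves the claim.
\end{proof}

\begin{claim}\label{clm:consistent}
If $z\in P$ and $u,u'\preceq z$ are long, then $\sigma(u)=\sigma(u')$.
\end{claim}

\begin{proof}
Write $z=\langle x,y\rangle$, $u=\langle a,b\rangle$ and
$u'=\langle a',b'\rangle$. One of $|a|$ and $|b|$ equals $m+2$. Since
$|x|,|y|\leq m+2$, it follows that $a=x$ or $b=y$. In the first case
$a'\preceq a$, so $\cF^{\sigma(u')}(a)$ is nonempty. In the second case
$b'\preceq b$, so $\cF^{-\sigma(u')}(b)$ is nonempty. Either way,
Claim~\ref{clm:sign} applied to $u$ gives $\sigma(u')=\sigma(u)$.
\end{proof}

For $z\in P$, let $\alt(z)$ be the largest value of $|u|$ over all
alternating $u\preceq z$. Equivalently, $\alt(z)$ is the number of
maximal runs of equal signs that remain after the zeros of $z$ are
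deleted. Define $\lambda(z)$ as follows. If $\alt(z)\leq2m+2$, let
$\lambda(z):=\pm\alt(z)$, with the sign of the first nonzero entry of
$z$. Otherwise there is a long $u\preceq z$, and we let
$\lambda(z):=\pm(2m+3)$, with the sign $\sigma(u)$. This is well defined
by Claim~\ref{clm:consistent}, and $\lambda(-z)=-\lambda(z)$ in both
cases.

Let $z\preceq z'$ with $|\lambda(z)|=|\lambda(z')|$. If this common value
is $2m+3$, then a long vector below $z$ is also below $z'$, and so
$\lambda(z)=\lambda(z')$. Otherwise $\alt(z)=\alt(z')$. If the first
nonzero entries of $z$ and $z'$ had opposite signs, then that of $z'$
would occur strictly earlier, giving $\alt(z')>\alt(z)$. So again
$\lambda(z)=\lambda(z')$.

Thus $\lambda$ is a $(2m+3)$-labeling of $P$. Lemma~\ref{lem:label} with
$Q=\emptyset$ gives $h(P)\leq2m+2$, contradicting~\eqref{eq:join}.
\end{proof}

To find a heavy component, we spend one extra label on discarding the
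vectors for which only one of $\cF^+(x)$ and $\cF^-(x)$ is nonempty. This
step is in the spirit of the constraint method~\cite{bfz}.

\begin{lemma}\label{lem:component}
If $W\subseteq\cF$ and $\chi(G[W])\leq\cd(\cF)-3$, then the vertex set of
some component of $G-W$ is heavy.
\end{lemma}

\begin{proof}
Put $c:=\cd(\cF)-3=n-m-3$, and fix a proper coloring of $G[W]$ with
colors in $[c]$. Let $Q$ be the set of all $x\in\Sigma_n$ such that
$\cF(x)\cap W=\emptyset$ and the families $\cF^+(x)$ and $\cF^-(x)$ are
both empty or both nonempty.

Let $x\in\Sigma_n\setminus Q$. If $\cF(x)$ meets $W$, let $j$ be the
largest color on $\cF(x)\cap W$. Since the coloring is proper, $j$ occurs
on $\cF^\sigma(x)\cap W$ for exactly one sign $\sigma$, and we label $x$
by $\sigma j$. If $\cF(x)$ misses $W$, then $\cF^\sigma(x)$ is nonempty
for exactly one sign $\sigma$, and we label $x$ by $\sigma(c+1)$.
Negating $x$ negates its label. As each $\cF^\sigma(x)$ grows with $x$,
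comparable vectors whose labels have the same absolute value receive the
same sign. So this is a $(c+1)$-labeling of $\Sigma_n\setminus Q$, and
Lemma~\ref{lem:label} gives
\[
  h(Q)\geq(n-1)-(c+1)=m+1.
\]

Let $L$ be the downward closure of $Q$ in $\Sigma_n$, and let
$M:=\{x\in L:|x|\leq m+2\}$ be its $(m+1)$-skeleton. We have
$h(L)\geq m+1$ by Lemma~\ref{lem:height}(i). The quotient $L/\Zt$ is a
CW complex with one cell for each antipodal pair of faces, and $M/\Zt$ is
its $(m+1)$-skeleton. Restriction to this skeleton is injective on
cohomology in degree $m+1$. Therefore $h(M)\geq m+1$.

For each component $C$ of $G-W$, consider the subcomplex
\[
  M_C:=\{x\in M:\cF(x)\subseteq V(C)\}\subseteq K(V(C)).
\]
For $y\in Q$, the family $\cF(y)$ is either empty or the vertex set of a
complete bipartite subgraph of $G-W$ with both sides nonempty. Hence, for
$x\in M$, the family $\cF(x)$ is empty or lies in a single component of
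$G-W$. By~\eqref{eq:defect}, every face of $M$ of dimension $m$ or $m+1$
therefore belongs to exactly one $M_C$.

Let $\zeta$ be a cellular cocycle on $M/\Zt$ representing the nonzero
class $w^{m+1}$. Suppose that $h(M_C)\leq m$ for every $C$. Then the
restriction of $\zeta$ to $M_C/\Zt$ is the coboundary of an $m$-cochain
$\eta_C$. Each $m$-cell lies in exactly one $M_C/\Zt$, so the $\eta_C$
combine into an $m$-cochain $\eta$ on $M/\Zt$. Each $(m+1)$-cell lies,
together with its boundary, in some $M_C/\Zt$. Hence $\zeta$ is the
coboundary of $\eta$, a contradiction. So $h(M_C)\geq m+1$ for some $C$,
and $V(C)$ is heavy by Lemma~\ref{lem:height}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ has a tree-decomposition $(T,\{X_t\}_{t\in V(T)})$ with
$\chi(G[X_t])\leq\cd(\cF)-3$ for all $t$. By Lemma~\ref{lem:component},
each $G-X_t$ has a component $C_t$ whose vertex set is heavy. Since $C_t$
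is connected, the nodes whose bags meet $C_t$ form a nonempty subtree
$T_t$ of $T$, and $t\notin V(T_t)$.

For any nodes $t$ and $t'$, Lemma~\ref{lem:touch} gives an edge with one
end in $C_t$ and the other in $C_{t'}$. Some bag contains both ends, so
$T_t$ and $T_{t'}$ intersect. By the Helly property of subtrees, some
node $s$ lies in every $T_t$. This contradicts $s\notin V(T_s)$.
\end{proof}

\section{A matching upper bound}\label{sec:upper}

The decompositions that we construct are all indexed by stars. For such a
decomposition, the subtree condition holds as soon as every vertex
outside the central bag lies in exactly one leaf bag. We recall the
statement to be proved.

\begin{repeatedkneser}
If $k\geq3$ and $n\geq2k+2$, then $\tc(\KG(n,k))=n-2k$.
\end{repeatedkneser}

\begin{proof}
Put $d:=n-2k\geq2$. The family of $k$-subsets of $[n]$ has defect $d+2$,
so Theorem~\ref{thm:main} gives $\tc(\KG(n,k))\geq d$.

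For the reverse inequality, let the central bag $X_0$ consist of the
$k$-sets that meet $[d]$. For each partition $\{B,B'\}$ of
$[n]\setminus[d]$ into two $k$-sets, take a leaf whose bag $X_{B,B'}$
consists of the $k$-subsets of $B\cup[d]$ and the $k$-subsets of
$B'\cup[d]$.

A vertex outside $X_0$ is a $k$-subset $B$ of $[n]\setminus[d]$. It lies
in exactly one leaf bag, namely $X_{B,B'}$ with
$B'=[n]\setminus([d]\cup B)$. Its neighbors are the $k$-subsets of
$B'\cup[d]$, and they all lie in that bag. So we have a
tree-decomposition.

Coloring each set by its least element shows that $X_0$ is $d$-colorable.
In $X_{B,B'}$, color each set that meets $[d]\setminus\{1,2\}$ by one of
its elements in $[d]\setminus\{1,2\}$. Every remaining set is contained
in $B\cup\{1,2\}$ or in $B'\cup\{1,2\}$. Give it color $1$ in the first
case and color $2$ in the second. Since $k\geq3$, any two $k$-subsets of
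a set of size $k+2$ intersect, so this $d$-coloring is proper. Hence
$\tc(\KG(n,k))\leq d$.
\end{proof}

We now list the remaining values. The graph $\KG(n,1)$ is complete and
has tree-chromatic number $n$. The graph $\KG(2k,k)$ is a matching and
has tree-chromatic number two. Let $k\geq2$ and $n\geq2k+1$. Take as the
central bag the sets that avoid the element $1$, and take a leaf bag
$N[A]$ for each set $A$ containing $1$. The central bag has chromatic
number $n-2k+1$, and every closed neighborhood has chromatic number
$\max\{2,n-3k+3\}$. Hence
\[
  \max\{2,n-3k+3\}\leq\tc(\KG(n,k))\leq n-2k+1,
\]
where the lower bound is the closed neighborhood bound from the
introduction. This gives $\tc(\KG(2k+1,k))=2$ for $k\geq2$, and
$\tc(\KG(n,2))=n-3$ for $n\geq5$.

\section{The box complex bound}\label{sec:box}

Let $G$ be a graph with an edge. Let $\mathsf B(G)$ be the set of pairs
$(A,B)$ of nonempty subsets of $V(G)$ such that every vertex of $A$ is
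adjacent to every vertex of $B$. It is a $\Zt$-poset under componentwise
inclusion, with $-(A,B):=(B,A)$. Its order complex is one of the
equivalent forms of the box complex~\cite{matousek-ziegler}, and we
denote its geometric realization by $\|\mathsf B(G)\|$. Then
\[
  \tp(G):=2+\min\{r:\text{there is a $\Zt$-map }
  \|\mathsf B(G)\|\to S^r\}.
\]

\begin{lemma}\label{lem:box}
Every graph $G$ with an edge satisfies $\tp(G)\leq2\tc(G)+1$.
\end{lemma}

\begin{proof}
Put $c:=\tc(G)$. Take a tree-decomposition $(T,\{X_t\}_{t\in V(T)})$
together with a proper coloring $\varphi_t:X_t\to[c]$ of each $G[X_t]$.
For $p=(A,B)\in\mathsf B(G)$, the graph $G[A\cup B]$ is connected, so the
nodes whose bags meet $A\cup B$ form a nonempty subtree $T_p$. We have
$T_{-p}=T_p$, and $T_{p'}\subseteq T_p$ when $p'\leq p$.

Regard $T$ as a one-dimensional complex. We first construct a continuous
map $f:\|\mathsf B(G)\|\to T$ such that $f(-\xi)=f(\xi)$, and the simplex
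of every chain with largest element $p$ is mapped into $T_p$. Send each
pair $\{p,-p\}$ to a node of $T_p$, and proceed by induction on the
dimension. The boundary of a simplex with largest element $p$ has already
been mapped into $T_p$. As $T_p$ is contractible, the map extends over
the simplex with values in $T_p$. Do this for one simplex of each
antipodal pair, and define $f$ on the other by symmetry. Let $f_t(\xi)$
be the barycentric coordinate of $f(\xi)$ at the node $t$.

For $t\in V(T)$ and $p=(A,B)$, let $g_t(p)\in\mathbb R^c$ have $j$th
coordinate $1$ if $j\in\varphi_t(A\cap X_t)$, $-1$ if
$j\in\varphi_t(B\cap X_t)$, and $0$ otherwise. The first two cases
exclude each other because $\varphi_t$ is proper. Extend $g_t$ affinely
over each simplex, so that $g_t(-\xi)=-g_t(\xi)$. With $(V_1,V_2)$ the
bipartition of $T$, define
\[
  g(\xi):=\Bigl(\sum_{t\in V_1}f_t(\xi)g_t(\xi),\
  \sum_{t\in V_2}f_t(\xi)g_t(\xi)\Bigr)\in\mathbb R^{2c}.
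\]
This map is continuous, and $g(-\xi)=-g(\xi)$.

Let $\xi$ lie in the relative interior of a simplex with largest element
$p$, and choose $t$ with $f_t(\xi)>0$. Then $t\in V(T_p)$, so some
coordinate of $g_t(p)$ is nonzero. For each $p'\leq p$, the same
coordinate of $g_t(p')$ is zero or has the same sign. Thus
$g_t(\xi)\neq0$. Any other node $t'$ with $f_{t'}(\xi)>0$ is adjacent to
$t$ and so contributes to the other sum. Hence $g(\xi)\neq0$. Normalizing
$g$ gives a $\Zt$-map to $S^{2c-1}$, and so $\tp(G)\leq2c+1$.
\end{proof}

The next construction starts from the coloring of Schrijver graphs by
intervals of odd length that Simonyi and Tardos~\cite{simonyi-tardos}
used for the local chromatic number.

\begin{lemma}\label{lem:schrijver}
If $q:=n-2k+2\geq3$ and $n\geq q(4q-7)$, then
$\tc(\SG(n,k))\leq\lceil q/2\rceil$.
\end{lemma}

\begin{proof}
Put $G:=\SG(n,k)$ and $d:=q-2$, so that $4q-7=4d+1$. Since
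$n\equiv q\pmod2$, we can partition $[n]$ into intervals
$I_1,\ldots,I_q$ with $|I_i|=2p_i-1$ and $p_i\geq2d+1$. Let $O_i$ consist
of the $p_i$ elements in odd positions of $I_i$. A vertex of $G$ that
does not contain $O_i$ has at most $p_i-1$ elements in $I_i$. As
$\sum_i(p_i-1)=(n-q)/2=k-1$, every vertex contains some $O_i$. Let
\[
  U_i:=\{A\in V(G):|A\cap O_i|\geq p_i-d\}.
\]
Since $p_i>2d$, any two members of $U_i$ intersect, so $U_i$ is
independent.

\begin{claim}\label{clm:wide}
If $B$ has a neighbor containing $O_i$, then all neighbors of $B$ lie in
$U_i$.
\end{claim}

\begin{proof}
Let $A$ and $A'$ be neighbors of $B$ with $O_i\subseteq A$. Both are
$k$-subsets of $[n]\setminus B$, which has $k+d$ elements. Hence
$|O_i\setminus A'|\leq|A\setminus A'|\leq d$.
\end{proof}

Put $s:=\lceil q/2\rceil\geq2$ and $U:=U_1\cup\cdots\cup U_s$. Let
$C\subseteq U$ be the set of vertices containing some $O_i$ with
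$i\leq s$. Let $R$ be the set of vertices outside $U$ that have a
neighbor in $C$. Take $U$ as the central bag, one leaf bag
$Y:=V(G)\setminus(C\cup R)$, and a leaf bag $N[B]$ for each $B\in R$.

By Claim~\ref{clm:wide}, $N[B]\setminus\{B\}\subseteq U$ for every
$B\in R$. So each vertex outside $U$ lies in exactly one leaf bag. An
edge with an end $B\in R$ lies in $N[B]$. An edge with an end in $C$ and
no end in $R$ lies in $U$. All other edges lie in $Y$. Thus we have a
tree-decomposition.

The bag $U$ is $s$-colorable. Every vertex of $Y$ contains some $O_i$
with $i>s$, so $Y$ can be colored with $q-s\leq s$ colors. By
Claim~\ref{clm:wide}, each bag $N[B]$ with $B\in R$ induces a star, which
needs only $2\leq s$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Lemma~\ref{lem:box} gives
$\tc(G)\geq\lceil(\tp(G)-1)/2\rceil=\lfloor\tp(G)/2\rfloor$. Since
$\tp(\SG(n,k))=q$ (see~\cite[Proposition~8]{simonyi-tardos}), this also
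gives the lower bound for Schrijver graphs. The upper bound is
Lemma~\ref{lem:schrijver}.
\end{proof}

\medskip
\noindent\textbf{Statement of AI Use.}
The results and the text of this manuscript were produced by an AI
system, taking~\cite{lin} as the starting point.

\begin{thebibliography}{99}

\bibitem{bkk}
M.~Bestvina, M.~Kapovich, and B.~Kleiner,
Van Kampen's embedding obstruction for discrete groups,
\emph{Invent. Math.} 150 (2002), 219--235.

\bibitem{bfz}
P.~V.~M. Blagojevi\'c, F.~Frick, and G.~M. Ziegler,
Tverberg plus constraints,
\emph{Bull. Lond. Math. Soc.} 46 (2014), 953--967.

\bibitem{conner-floyd}
P.~E. Conner and E.~E. Floyd,
Fixed point free involutions and equivariant maps,
\emph{Bull. Amer. Math. Soc.} 66 (1960), 416--441;
Part~II, \emph{Trans. Amer. Math. Soc.} 105 (1962), 222--228.

\bibitem{dms}
C.~Dallard, M.~Milani\v{c}, and K.~\v{S}torgel,
Treewidth versus clique number. II. Tree-independence number,
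\emph{J. Combin. Theory Ser. B} 164 (2024), 404--442.

\bibitem{dkv}
H.~R. Daneshpajouh, R.~Karasev, and A.~Yu. Volovikov,
Hedetniemi's conjecture from the topological viewpoint,
arXiv:1806.04963.

\bibitem{dolnikov}
V.~L. Dol'nikov,
A certain combinatorial inequality,
\emph{Sibirsk. Mat. Zh.} 29(3) (1988), 53--58.

\bibitem{huynh-kim}
T.~Huynh and R.~Kim,
Tree-chromatic number is not equal to path-chromatic number,
\emph{J. Graph Theory} 86 (2017), 213--222.

\bibitem{hrwy}
T.~Huynh, B.~Reed, D.~R. Wood, and L.~Yepremyan,
Notes on tree- and path-chromatic number,
arXiv:2002.05363.

\bibitem{kklru}
A.~Koutsoutis, K.~Krause, C.-H. Liu, M.~Redzic, and T.~Ueckerdt,
On the relation between treewidth, tree-independence number, and
tree-chromatic number of graphs,
arXiv:2504.19751.

\bibitem{lin}
X.~Lin,
Treewidth and the product of tree-independence and tree-chromatic
numbers,
arXiv:2610.20407.

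\bibitem{lovasz}
L.~Lov\'asz,
Kneser's conjecture, chromatic number, and homotopy,
\emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{matousek-book}
J.~Matou\v{s}ek,
\emph{Using the Borsuk--Ulam Theorem},
Springer, 2003.

\bibitem{matousek-ziegler}
J.~Matou\v{s}ek and G.~M. Ziegler,
Topological lower bounds for the chromatic number: a hierarchy,
\emph{Jahresber. Deutsch. Math.-Verein.} 106 (2004), 71--90.

\bibitem{meunier}
F.~Meunier,
The chromatic number of almost stable Kneser hypergraphs,
\emph{J. Combin. Theory Ser. A} 118 (2011), 1820--1828.

\bibitem{schrijver}
A.~Schrijver,
Vertex-critical subgraphs of Kneser graphs,
\emph{Nieuw Arch. Wisk.} (3) 26 (1978), 454--461.

\bibitem{seymour}
P.~Seymour,
Tree-chromatic number,
\emph{J. Combin. Theory Ser. B} 116 (2016), 229--237.

\bibitem{seymour-thomas}
P.~D. Seymour and R.~Thomas,
Graph searching and a min-max theorem for tree-width,
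\emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\bibitem{simonyi-tardos}
G.~Simonyi and G.~Tardos,
Local chromatic number, Ky Fan's theorem, and circular colorings,
\emph{Combinatorica} 26 (2006), 587--626; numbering as in
arXiv:math/0407075.

\bibitem{yolov}
N.~Yolov,
Minor-matching hypertree width,
in \emph{Proc. SODA 2018}, 219--233.

\bibitem{ziegler}
G.~M. Ziegler,
Generalized Kneser coloring theorems with combinatorial proofs,
\emph{Invent. Math.} 147 (2002), 671--691.

\end{thebibliography}

\end{document}
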